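# Maximum Minimal Cuts in Matroids and Graphs: Near-Optimal Parameterized Algorithms and Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal cuts of a graph are the cocircuits of its cycle matroid, so Maximum Minimal Cut and Longest Cycle are special cases of finding a long circuit in a matroid. We show that this problem is fixed-parameter tractable on *all* matroids. Given only an independence oracle, our deterministic algorithm finds a circuit or a cocircuit with at least $k$ elements in time $2^{O(k^2\log k)}n^{O(1)}$. We also prove unconditionally that $2^{k^2-O(k\log k)}$ oracle queries are necessary, even with randomization, so the exponent is optimal up to a logarithmic factor. Finally, we give a polynomial-time algorithm that finds a minimal cut of size $2^{\Omega(\sqrt{\log \mathrm{OPT}})}$ in every graph.

## 1 Introduction

A cut $(S,V\setminus S)$ of a connected graph is *minimal* if both sides induce connected subgraphs, and its cutset is then called a *bond*. Maximum Minimal Cut asks for a bond with at least $k$ edges. Eto, Hanaka, Kobayashi, and Kobayashi [9] proved that the problem is NP-complete on planar bipartite graphs and solved it in time $O^*(2^{O(k^2)})$, where $O^*$ hides polynomial factors. Duarte et al. [7] independently proved fixed-parameter tractability and ruled out constant-factor approximation unless P = NP. The joint version of the two papers [6] reduces the running time to $O^*(2^{O(k)})$.

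In this paper, we consider two questions raised by these results.

The first is how far fixed-parameter tractability extends. A bond is a minimal set that meets every spanning tree, that is, a cocircuit of a graphic matroid. Minimal edge sets whose removal makes a graph bipartite, and minimal sets of equations whose removal makes a linear system consistent, are also described by cocircuits. Since cocircuits are the circuits of the dual matroid, the underlying problem is the following.

> **Long Circuit.** Given a matroid $M$ on $n$ elements by an independence oracle and an integer $k$, find a circuit with at least $k$ elements or report that none exists.

The algorithms in [6, 7, 9] rely on tree decompositions. Their matroid analogues need a representation over a fixed finite field, which bounds the number of ways in which a partial solution can interact with the rest of the matroid. No such bound is available over the rationals or in the oracle model. Moreover, closely related problems are intractable. Detecting a circuit with *at most* $k$ elements, or *exactly* $k$ elements, takes $\binom nk$ queries, because any one basis of the uniform matroid $U_{k,n}$ can be turned into a circuit.

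The second question is how large a bond of a graph can be found in polynomial time. The algorithm of [6] gives size $\Omega(\log\mathrm{OPT})$. To our knowledge, no superlogarithmic guarantee was known for general graphs.

### 1.1 Our contribution

| Problem | Previous work | This paper |
|---|---|---|
| Circuit or cocircuit of size at least $k$ | FPT on graphs [6, 7, 9, 18] and over fixed finite fields (via [13]) | $O^*(2^{O(k^2\log k)})$ on all matroids [Th. 10] |
| Oracle queries for the same problem | – | at least $2^{k^2-O(k\log k)}$ [Th. 4] |
| Bond of a graph in polynomial time | size $\Omega(\log \mathrm{OPT})$ (via [6]) | size $2^{\Omega(\sqrt{\log \mathrm{OPT}})}$ [Th. 15] |

*Table 1: Summary of the results.*

Our main result determines the complexity of Long Circuit up to a logarithmic factor in the exponent. The problem is fixed-parameter tractable with no assumption on the matroid. On the other hand, the single-exponential running time known for graphs is impossible: the quadratic exponent in [9] is essentially the right one for general matroids. The lower bound needs no complexity hypothesis.

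The algorithm can force the solution to contain a given element. It also computes a circuit of maximum weight, parameterized by the size of a largest circuit. As a consequence, we obtain FPT algorithms for a family of maximum minimal problems on graphs and linear systems (Corollary 11).

The main tool is an exchange lemma. We do not classify partial solutions by their behavior on a boundary. Instead, we show that every large family of partial solutions has a member that can be improved however it is completed to a circuit.

For graphs, we obtain for Maximum Minimal Cut the guarantee that Gabow and Nie [11] proved for Longest Cycle.

### 1.2 Related work

Monien [18] gave an FPT algorithm for long paths and cycles using representative families, and our dynamic program follows the same principle. Subexponential parameterized algorithms for these graph problems have recently been announced [25]. Briański, Joret, and Seweryn [1] proved that tree-width is at most the size of a largest bond. Ding, Dziobiak, and Wu [5] showed that 3-connected graphs have bonds of size $\Omega(\sqrt{\log n})$.

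Matroids without long circuits have shallow decompositions by contractions; see DeVos, Kwon, and Oum [4] and Kardoš et al. [16]. Lemma 5 is a variant of their decompositions. Together with Hliněný's theorem [13], such decompositions yield fixed-parameter tractability for matroids represented over a fixed finite field. The thresholds in our exchange lemma follow the kernel of Langerman and Morin [17] for covering points by hyperplanes. Lemma 7 adapts the sunflower argument of Erdős and Rado [8].

Hiding one modified set is the classical method for oracle lower bounds [15, 21]. Geelen, Gerards, and Whittle [12] use it to show that finding a circuit through three given elements is intractable. We apply it to elementary lifts [2] of a binary projective geometry.

Our approximation algorithm follows the recursive scheme of Gabow [10] and Gabow and Nie [11], including the use of 2-separations and of a subroutine for three prescribed elements. The step for 3-connected graphs is different. It uses non-separating ear decompositions [3, 22] and a rerouting argument in the style of Tutte [23].

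## 2 Preliminaries

We follow the terminology of Oxley [19]. For a matroid $M$ on $E$, we write $r$ for rank, $\mathrm{cl}$ for closure, and $M/S$ for the contraction of $S$. The *circumference* $c(M)$ is the size of a largest circuit, or $0$ if there is none. Disjoint sets are *skew* if the rank of their union is the sum of their ranks. We abbreviate $X\cup\{x\}$ and $X\setminus\{x\}$ by $X+x$ and $X-x$.

Ranks, connected components, and oracles for minors and for the dual can all be computed in polynomial time from an independence oracle. We use the following standard fact.

**(F)** If $C$ is a circuit of $M$, then $C\setminus S$ is a possibly empty union of circuits of $M/S$. Conversely, each circuit $D$ of $M/S$ extends to a circuit $D\cup T$ of $M$ with $T\subseteq S$. In particular, $c(M/S)\le c(M)$.

The next two statements are well known. We include their short proofs.

**Lemma 1.** *Let $Z$ be a circuit of $M$, and let $D$ be a circuit of $M/Z$ that is independent in $M$. Then $Z\cup D$ contains two distinct circuits that both properly contain $D$ and together cover $Z$.*

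*Proof.* For $z\in Z$, the set $(Z\cup D)-z$ has nullity one, so it contains a unique circuit $C_z$. This circuit is not contained in $Z-z$. Hence it contains $D$ by (F), and the containment is proper because $D$ is independent. Choose $z'\in C_z\cap Z$. Then $C_{z'}\ne C_z$. If both circuits missed some $y\in Z$, both would equal $C_y$. ∎

**Corollary 2.** *Let $e\in E$.*

1. *We have $c(M)\le 2c(M/e)+1$.*
2. *Given a circuit $C$ with $|C|\ge2$ in the component of $e$, we can find in polynomial time a circuit $C'\ni e$ with $|C'-e|\ge |C|/2$.*

*Proof.* (1) Let $C$ be a largest circuit. If $e\in C$, then $C-e$ is empty or a circuit of $M/e$. If $e\notin C$ and $C$ is not a circuit of $M/e$, then $e$ is a non-loop in $\mathrm{cl}(C)$. Apply Lemma 1 with $Z=C$ and $D=\{e\}$.

(2) We may assume $e\notin C$. Fix $f\in C$, and delete elements as long as $e$ and $f$ stay in one component. What remains is a circuit $Y$ containing both. By (F), some circuit $D\subseteq Y\setminus C$ of $M/C$ contains $e$. It is a proper subset of $Y$, so it is independent and Lemma 1 applies. ∎

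## 3 Oracle Lower Bound

In this section, we construct a matroid with no circuit of size $k$ in which such a circuit can be hidden in $2^{k^2-O(k\log k)}$ ways.

Let $d\ge2$, and let $N$ be the matroid of all nonzero vectors of $\mathrm{GF}(2)^d$. Let $\mathcal X$ be the family of its spanning circuits, that is, its circuits of size $d+1$. Every ordered basis together with its sum forms a spanning circuit, and each spanning circuit arises $(d+1)!$ times. Therefore
$$|\mathcal X|=\frac{\prod_{i=0}^{d-1}(2^d-2^i)}{(d+1)!}\ge\frac{2^{d^2}}{4\,(d+1)!}.$$

Let $e_0$ be a new element and let $\mathcal B\subseteq\mathcal X$. A set $Y\subseteq E(N)+e_0$ is *tame* if it is an independent set of $N$ or a member of $\mathcal B$. Put $\tau(Y)=0$ for tame sets and $\tau(Y)=1$ for all other sets, and define
$$\rho_{\mathcal B}(Y)=r_N(Y-e_0)+\tau(Y).$$

**Lemma 3.** *The function $\rho_{\mathcal B}$ is the rank function of a matroid $L_{\mathcal B}$ of rank $d+1$. Its circuits containing $e_0$ are the sets $Y+e_0$, where $Y$ is a circuit of $N$ not in $\mathcal B$.*

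*Proof.* Subsets of tame sets are tame, so $\rho_{\mathcal B}$ is monotone and $\rho_{\mathcal B}(\emptyset)=0$. If adding an element to a tame set raises $r_N$, then the set was independent and the result is tame. Hence one element raises $\rho_{\mathcal B}$ by at most one.

The submodular inequality for $\tau$ fails only if $Y$ and $Y'$ are tame and $Y\cup Y'$ is not, and then it fails by one. In this case, neither set contains the other. Writing $\nu$ for nullity in $N$, it suffices to show that $\nu(Y\cup Y')>\nu(Y)+\nu(Y')$.

- If both sets are independent, their union is dependent because it is not tame.
- If exactly one is in $\mathcal B$, the union properly contains a spanning circuit and has nullity at least two.
- If both are in $\mathcal B$, their symmetric difference is a nonempty set of even size with sum zero. It has at least four elements, so the union has nullity at least three.

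Thus $\rho_{\mathcal B}$ is a rank function. Finally, $Y+e_0$ is dependent exactly when $Y$ is dependent in $N$. A circuit of $N$ is independent in $L_{\mathcal B}$ exactly when it is not in $\mathcal B$. This gives the stated circuits. ∎

**Theorem 4.** *Let $k\ge5$. Every randomized algorithm that decides Long Circuit with error probability at most $1/3$ makes at least $2^{k^2-O(k\log k)}$ queries in expectation on some matroid with $2^{k-3}+1$ elements. This holds even with a rank oracle, and also for cocircuits. In particular, for every $\varepsilon>0$, no algorithm uses only $O^*(2^{(1-\varepsilon)k^2})$ queries.*

*Proof.* Put $d=k-3$. Obtain $M_{\mathcal B}$ from $L_{\mathcal B}$ by replacing $e_0$ with two elements in series. A circuit avoiding these elements has size at most $d+2$. By Lemma 3, a circuit containing them has size $|Y|+2$ for a circuit $Y\notin\mathcal B$ of $N$. Hence $M_{\mathcal B}$ has a circuit of size at least $k$ if and only if $\mathcal B\neq\mathcal X$.

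For $X\in\mathcal X$, the functions $\rho_{\mathcal X}$ and $\rho_{\mathcal X-X}$ differ only at $X$. A rank query therefore distinguishes $M_{\mathcal X}$ from $M_{\mathcal X-X}$ only if its intersection with $E(N)$ is $X$. On input $M_{\mathcal X}$, the algorithm must make such a query with probability at least $1/3$, for each $X$. Its expected number of queries is at least $|\mathcal X|/3$.

All these matroids have the same rank, so a rank query to the dual amounts to one rank query on the complementary set. This proves the claim for cocircuits. The last assertion follows from $n<2^k$. ∎

## 4 Parameterized Complexity

We first compute a circuit of maximum weight under the promise $c(M)\le\ell$, where $\ell\ge2$. We remove the promise in Section 4.5.

We treat components separately, so we assume that $M$ is connected and has a circuit. Let $w$ assign nonnegative integer weights to $E=\{e_1,\dots,e_n\}$. After replacing $w(e_i)$ with $2^{n+1}w(e_i)+2^i$, all weights are positive and distinct sets have distinct weights. We denote the unique heaviest circuit by $C^\star$. We also fix
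$$\mu=(4\ell)^\ell+1,\qquad \sigma=(4\ell^3)^\ell,\qquad \Phi=2\sigma(2\sigma\mu\ell^2)^{2\ell}=2^{O(\ell^2\log\ell)}.$$

### 4.1 Decomposition

Consider a rooted tree whose nodes $u$ carry sets $Z_u$ that partition $E$. Let $S_u$ be the union of these sets over the proper ancestors of $u$. Let $K_u$ be their union over $u$ and its descendants.

**Lemma 5.** *In polynomial time, we can construct such a tree with the following properties.*

1. *For each node $u$, the set $K_u$ is a component of $M/S_u$ and $Z_u$ is a circuit of $M/S_u$.*
2. *Every path from the root has at most $\ell$ nodes, and every $Z_u$ has at most $\ell$ elements.*

*Proof.* The root receives an arbitrary circuit. After choosing $Z_u$, create a child $v$ for each component $K_v$ of $M/(S_u\cup Z_u)$ contained in $K_u$.

Let $M'$ be the restriction of $M/S_u$ to $K_u$. Since $K_v$ is a component of $M'/Z_u$ and $M'$ is connected,
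$$r_{M'/Z_u}(K_v)=r_{M'/(K_u\setminus K_v)}(K_v)<r_{M'}(K_v).$$
Hence a basis of $K_v$ in $M'$ contains a circuit of $M'/Z_u$. We choose it as $Z_v$. This ensures (1), and it also ensures that $Z_v$ is independent in $M/S_u$.

Consider a path from the root with sets $Z_1,\dots,Z_h$, and put $M_j=M/(Z_1\cup\dots\cup Z_{j-1})$. We construct circuits $D_j$ of $M_j$ with
$$D_h\subsetneq D_{h-1}\subsetneq\dots\subsetneq D_1,$$
such that $D_j$ is independent in $M_{j-1}$ whenever $j\ge2$.

Start with $D_h=Z_h$. Given $D_{j+1}$, Lemma 1 provides two circuits of $M_j$ in $Z_j\cup D_{j+1}$ that properly contain $D_{j+1}$. If $j=1$, take either.

Let $j\ge2$, and suppose both are dependent in $M_{j-1}$. Then both are circuits of $M_{j-1}$. Eliminating an element $x\in D_{j+1}$ shows that $Z_j\cup(D_{j+1}-x)$ is dependent in $M_{j-1}$. This is impossible, because $Z_j$ is independent in $M_{j-1}$ and $D_{j+1}-x$ is independent even in $M_{j+1}$. So one of the two circuits can serve as $D_j$.

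Now (F) gives $h\le|D_1|\le\ell$ and $|Z_u|\le\ell$. ∎

A *rooted subtree* is a nonempty set $U$ of nodes closed under taking ancestors. We write $Z(U)=\bigcup_{u\in U}Z_u$. By Lemma 5(1), the components of $M/Z(U)$ are the sets $K_v$ such that $v\notin U$ and the parent of $v$ is in $U$. On each such $K_v$, the matroids $M/Z(U)$ and $M/S_v$ agree.

### 4.2 Exchange lemma

**Lemma 6.** *Let $T,D_1,\dots,D_\mu$ be pairwise disjoint sets, let $x_j\in D_j$, and put $I_j=D_j-x_j$. Suppose that each $T\cup D_j$ is a circuit and that $T\cup I_1\cup\dots\cup I_\mu$ is independent. In time $O^*(2^{O(\ell^2\log\ell)})$, we can find an index $i$ with $D_i\not\subseteq C^\star$.*

*Proof.* Order the sets so that $w(D_1)>\dots>w(D_\mu)$. For $J\subseteq[\mu]$, write $D_J=\bigcup_{j\in J}D_j$ and $I_J=\bigcup_{j\in J}I_j$. Let $f(J)$ be the rank of $\{x_j:j\in J\}$ in $M/I_{[\mu]}$. This is a matroid rank function on $[\mu]$.

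Since $D_J\subseteq\mathrm{cl}(T\cup I_J)$, we have $f(J)\le|T|<\ell$. For the same reason, $I_{[\mu]\setminus J}$ is independent in $M/D_J$, and consequently
$$r(D_J)=f(J)+|I_J|.\tag{1}$$

**Choosing the index.** Put $g(\rho)=(4\ell)^{\rho+1}$, and call $J$ *crowded* if $|J|>g(f(J))$. The set $[\mu]$ is crowded. We output the least $i$ such that $[i]$ contains a crowded set. To find it, it suffices to test the closures, within each initial segment, of all sets of fewer than $\ell$ indices. This takes time $O^*(\mu^{O(\ell)})$.

Let $Y+i$ be crowded, with $Y\subseteq[i-1]$. Since $Y$ is not crowded,
$$f(Y)=f(Y+i)=:\rho\qquad\text{and}\qquad |Y|=g(\rho).$$
No subset of $Y$ is crowded, so
$$J'\subseteq Y\ \text{ and }\ f(J'+i)>f(J')\quad\Longrightarrow\quad |J'|\le g(\rho-1).\tag{2}$$

Let $C$ be any circuit containing $D_i$, and put $A=C\setminus D_i$. We show that some circuit contains $A\cup D_j$ for an index $j\in Y$ with $D_j\cap C=\emptyset$. That circuit is heavier than $C$, which proves the lemma.

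If $A=\emptyset$, then $T=\emptyset$ and any $j\in Y$ works. Otherwise $D_i$ is independent, so $\rho\ge1$ by (1).

**Removing indices that interact with $C$.** Remove from $Y$ the at most $\ell$ indices $j$ for which $D_j$ meets $C$. The union of the remaining sets $I_j$ is independent, and contracting $C\cup T$ lowers its rank by at most $2\ell$. After removing at most $2\ell$ further indices, we obtain $J\subseteq Y$ such that $I_J$ is independent in $M/(C\cup T)$. Moreover,
$$|J|\ge g(\rho)-3\ell>\ell\, g(\rho-1).\tag{3}$$

Fix $a\in A$. Extend $C-a$ to a basis of $C\cup T$ and add $I_J$. The result $B$ is a basis of $W=\mathrm{cl}(C\cup T\cup I_J)$, and $W$ contains $D_J$. The unique circuit in $B+a$ is $C$. Hence, for every $b\in A$, the set $B_b=(B+a)-b$ is a basis of $W$ containing $D_i\cup I_J$.

**Choosing the replacement.** For $b\in A$, let
$$H_b=\mathrm{cl}(B_b-x_i),\qquad J_b=\{j\in J:x_j\in H_b\}.$$
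The flat $H_b$ contains $D_{J_b}\cup I_i$ but not $x_i$. Therefore
$$r(D_{J_b}\cup D_i)=r(D_{J_b}\cup I_i)+1=r(D_{J_b})+|I_i|+1.$$
By (1), this means $f(J_b+i)>f(J_b)$, so $|J_b|\le g(\rho-1)$ by (2). Since $|A|\le\ell$, inequality (3) gives an index $j\in J$ that lies in no $J_b$.

For this $j$, each set $B_b-x_i+x_j$ is a basis of $W$. Thus the unique circuit $C'$ in $(B-x_i+x_j)+a$ contains every $b\in A$. It also contains $x_j$, because $(B+a)-x_i$ is independent.

It remains to show that $C'$ contains all of $D_j$. In $M/(C\cup T)$, the set $I_J+x_j$ contains at most one circuit. Every element of $D_j$ is spanned there by the other elements of $D_j$, because $T\cup D_j$ is a circuit of $M$. So $D_j$ is that unique circuit. By (F), the nonempty set $C'\setminus(C\cup T)\subseteq I_J+x_j$ is a union of circuits of $M/(C\cup T)$. It therefore equals $D_j$. ∎

### 4.3 Pruning partial solutions

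The next lemma finds a sunflower whose petals are skew as well as disjoint.

**Lemma 7.** *Let $u$ be a node, and let $\mathcal F$ be a family of at least $\Phi$ subsets of $E$, each of size at most $\ell$. In time polynomial in $n$ and $|\mathcal F|$, we can find a rooted subtree $U\ni u$ and members $P_1,\dots,P_{\sigma\mu}\in\mathcal F$ such that $S=Z(U)$ has at most $3\ell^3$ elements and the sets $P_j\setminus S$ are nonempty, pairwise disjoint, and skew in $M/S$.*

*Proof.* For a rooted subtree $U$, define
$$\varphi_U(P)=|P\setminus Z(U)|+r_{M/Z(U)}(P\setminus Z(U)).$$
Neither term increases when $U$ grows. We start with the path from the root to $u$, and we enlarge $U$ and shrink $\mathcal F$ in rounds. After $t\le2\ell$ rounds, the following invariants hold:

- $U$ is a union of at most $t+1$ paths from the root;
- $\varphi_U(P)\le2\ell-t$ for every $P\in\mathcal F$;
- $|\mathcal F|\ge2\sigma(2\sigma\mu\ell^2)^{2\ell-t}$.

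The set $S=Z(U)$ has at most $(2\ell+1)\ell^2\le3\ell^3$ elements, so it has at most $\sigma$ subsets of size at most $\ell$. Hence at least half of the members of $\mathcal F$ are not contained in $S$. We keep only these. Their potentials are positive, so $t=2\ell$ is never reached.

To perform a round, set $U'=U$. While some member $P$ satisfies $\varphi_{U'}(P)=\varphi_U(P)$, select it and add to $U'$ the paths from the root to all nodes whose sets meet $P$. Each selection adds at most $\ell^2$ nodes. When $P$ is selected, $P\setminus S$ is disjoint from $Z(U')\setminus S$ and skew to it in $M/S$. We are therefore done after $\sigma\mu$ selections.

Suppose the selection stops earlier. Then $|U'\setminus U|<\sigma\mu\ell^2$, and every member satisfies $\varphi_{U'}(P)<\varphi_U(P)$. We claim that, for each member $P$, adding to $U$ the path to a *single* node $y\in U'\setminus U$ already lowers its potential.

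If $P$ meets $Z(U')\setminus S$, take the node containing one such element. Otherwise the rank term has decreased. A basis $I$ of $P\setminus S$ in $M/S$ then contains a circuit $D$ of $M/Z(U')$. This circuit lies in one component $K_v$, so it is a circuit of $M/S_v$. Let $y\in U'$ be the parent of $v$. Since $D$ is independent in $M/S$, we have $y\notin U$. Adding the path to $y$ contracts all of $S_v$. This makes $I$ dependent and lowers the rank of $P\setminus S$, which proves the claim.

One node $y$ works for at least a $1/(\sigma\mu\ell^2)$ fraction of the members. We add its path to $U$ and keep these members. This restores the invariants for $t+1$. ∎

**Lemma 8.** *Let $K$ be the union of the sets $K_v$ over some children $v$ of a node $u$. Given a family $\mathcal F$ of $\Phi$ subsets of $K$, each of size at most $\ell$, we can find a member different from $C^\star\cap K$ in time $O^*(2^{O(\ell^2\log\ell)})$.*

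*Proof.* Apply Lemma 7. Since $u\in U$, the set $K\setminus S$ is a union of components of $M/S$. By (F), the set $(C^\star\cap K)\setminus S$ is a union of circuits of $M/S$. So if some $P_j\setminus S$ is independent in $M/S$, we return $P_j$.

Otherwise, choose a circuit $D_j\subseteq P_j\setminus S$ of $M/S$ for each $j$, and extend it to a circuit $D_j\cup T_j$ of $M$ with $T_j\subseteq S$. There are at most $\sigma$ possibilities for $T_j$, so $\mu$ indices share one set $T$.

For these indices, choose $x_j\in D_j$. By skewness, the union of the sets $D_j-x_j$ is independent in $M/S$. The set $T$ is independent, since it is a proper subset of a circuit. Hence Lemma 6 applies and gives an index $i$ with $D_i\not\subseteq C^\star$. We return $P_i$. ∎

### 4.4 Circumference

**Theorem 9.** *Given a matroid $M$ with $c(M)\le\ell$ by an independence oracle, and nonnegative integer weights, we can compute a circuit of maximum weight deterministically in time $O^*(2^{O(\ell^2\log\ell)})$.*

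*Proof.* We process the tree of Lemma 5 from the leaves to the root. For each node $u$, we compute a family $\mathcal L_u$ of at most $2^\ell\Phi$ subsets of $K_u$ that contains $C^\star\cap K_u$.

Start with $\mathcal F=\{\emptyset\}$. For each child $v$ of $u$ in turn, replace $\mathcal F$ with
$$\{P\cup P' : P\in\mathcal F,\ P'\in\mathcal L_v,\ |P\cup P'|\le\ell\}.$$
Then delete members found by Lemma 8 until fewer than $\Phi$ remain. If $K$ is the union of the sets $K_v$ processed so far, the set $C^\star\cap K$ is never deleted. After the last child, put
$$\mathcal L_u=\{P\cup Z:P\in\mathcal F,\ Z\subseteq Z_u\}.$$

Every intermediate family has at most $2^\ell\Phi^2$ members, which gives the running time. The heaviest circuit in the family of the root is $C^\star$. ∎

### 4.5 Solution size

**Theorem 10.** *Long Circuit can be solved deterministically in time $O^*(2^{O(k^2\log k)})$. The same holds for cocircuits, and also when the solution must contain a given element.*

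*Proof.* Put $M_j=M/\{e_{j+1},\dots,e_n\}$, so that $M_0$ is empty and $M_n=M$. We compute a largest circuit of $M_j$ for $j=1,2,\dots,n$. As soon as we find one with at least $k$ elements, we stop and extend it to a circuit of $M$ by (F).

Whenever we reach step $j$, we know that $c(M_{j-1})<k$. Corollary 2(1) then gives $c(M_j)<2k$, so Theorem 9 applies with $\ell=2k$. If we never stop, then $c(M)<k$.

Now suppose an element $e$ is prescribed. Restrict $M$ to the component of $e$ and search for a circuit with at least $2k$ elements. If one is found, apply Corollary 2(2). Otherwise apply Theorem 9 with $\ell=2k$, giving weight $n+1$ to $e$ and weight $1$ to all other elements.

For cocircuits, run the algorithm on the dual matroid. ∎

**Corollary 11.** *Each of the following objects can be found, if it exists, in deterministic time $O^*(2^{O(k^2\log k)})$.*

1. *In a linear system over $\mathbb Q$ or a finite field, a minimal inconsistent subsystem with at least $k$ equations.*
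2. *In such a system, a minimal set of equations whose removal leaves a consistent system, with at least $k$ equations. This includes minimal edge sets whose removal makes a graph bipartite.*
3. *In a connected graph, a partition into $q\ge2$ connected parts that cuts at least $k$ edges, where $q$ is part of the input.*
4. *In one side of a bipartite graph, a minimal set violating Hall's condition, with at least $k$ vertices.*

*Proof.* Represent an equation $a\cdot x=b$ by the vector $(a,b)$, and add the vector $e=(0,1)$. A subsystem is inconsistent exactly when it spans $e$. The objects in (1) and (2) are therefore the circuits and the cocircuits through $e$, with $e$ removed. For bipartiteness, use the equations $x_u+x_v=1$ over $\mathrm{GF}(2)$.

The cutsets in (3) are the cocircuits of the cycle matroid truncated to rank $|V|-q+1$. The sets in (4) are the circuits of a transversal matroid. ∎

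## 5 Approximation on Graphs

Graphs in this section may have parallel edges. Every bond lies in one block, so we consider *nonseparable* graphs, that is, graphs with at least two edges whose cycle matroid is connected. For an edge $e$, let $\beta(G,e)$ be the maximum of $|F-e|$ over all bonds $F\ni e$. Corollary 2(2) applies to bonds by duality. We also use the following fact.

**(G)** If two disjoint vertex sets of a connected graph induce connected subgraphs, then some bond contains all edges between them.

Indeed, delete the first set and take the component containing the second as one side of the cut.

We rely on three published results.

- **Triconnected components** [14, 24]. A nonseparable graph with $m\ge3$ edges is obtained by 2-sums along a tree of *skeletons*. Each skeleton is a cycle, a bundle of at least three parallel edges, or a simple 3-connected graph, and no two cycles are adjacent. The decomposition has size $O(m)$ and can be computed in linear time.
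- **Disjoint connected subgraphs** [20]. For two vertex sets of bounded total size, disjoint connected subgraphs containing them can be found in polynomial time if they exist. By (G), we can therefore find a bond through three given edges if one exists.
- **Mondshein sequences** [3, 22]. For a simple 3-connected graph $H$ and an edge $st$, we can compute in polynomial time sets $\emptyset=V_{-1}\subset V_0\subset\dots\subset V_q=V(H)$ with $s,t\in V_0$ and $|V_q\setminus V_{q-1}|=1$. Each $H[V_i]$ with $i\ge0$ is 2-connected. For $0\le i<q$, the graph $H-V_i$ is connected, and every vertex of $V_i\setminus V_{i-1}$ has a neighbor outside $V_i$.

### 5.1 Rerouting

Let $H$ be simple and 3-connected with an edge $st$. Let $V'\supseteq\{s,t\}$ induce a 2-connected subgraph, and let $B$ be a 2-connected subgraph of $H-V'$.

A *link* is a pair of disjoint paths $(P,Q)$ that start at $s$ and $t$, respectively, and meet $B$ exactly in their last vertices. Its *regions* are the components of $H-V(P\cup Q\cup B)$.

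**Lemma 12.** *Given $a\ge1$, we can find in polynomial time either a bond of $H$ with at least $2a$ edges, or two links and a set $R\subseteq V'$ with $s,t\in R$ and $|R|<4a$ that satisfy the following. Each component of $H[V'\setminus R]$ lies in a region of one of the two links, and that region is adjacent to both paths of its link.*

*Proof.* We first describe how to *improve $P$ against $Q$*. Let $P^\circ$ be $P$ without its last vertex, and let $z$ be the last vertex of $Q$. A region is *open* if it is adjacent to $Q$, and *closed* otherwise. An *anchor* is a vertex of $P^\circ$ adjacent to $Q$ or to an open region. In particular, $s$ is an anchor.

Consider a path from $u\in P^\circ$ to a later vertex of $P^\circ$ or to $B-z$, whose interior is empty or lies in a closed region. It *skips* the vertices of $P^\circ$ strictly between its ends, or all vertices of $P^\circ$ after $u$ if it ends in $B$. We call it a *detour* if it skips an anchor. While a detour exists, we reroute $P$ along it.

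After a rerouting, the skipped vertices lie in one open region adjacent to $u$. Each old open region is either absorbed into this region or keeps its vertices and neighbors. No other open region appears. The number of vertices in open regions grows, so the process ends. The same observation gives:

**(i)** Every final open region is adjacent to the final $P$ or is a region of the initial link.

Now suppose there is no detour. Let $w_1,w_2$ be successive anchors. Take the vertices of $P^\circ$ strictly between them, together with all regions adjacent to those vertices. These regions are closed. The resulting set has no neighbors outside it other than $w_1$ and $w_2$, since any other neighbor would give a detour. By 3-connectivity, the set is empty. Thus the anchors form an initial segment of $P^\circ$. Let $w$ be the last anchor.

No closed region has a neighbor before $w$. Otherwise, the absence of detours would confine its neighbors to two consecutive anchors, contrary to 3-connectivity.

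Let $X$ consist of all closed regions and all vertices of $P^\circ$ after $w$. An edge from a vertex of $P^\circ$ before $w$ to one after $w$ would be a detour. Hence all neighbors of $X$ lie in $V(B)+w$. The graph $H[V']-w$ is connected, avoids $B$, and contains $t\notin X$. Therefore $X\cap V'=\emptyset$, which gives:

**(ii)** Every region meeting $V'$ is open, and every vertex of $P$ in $V'$ is an anchor.

Apply (G) to the anchors and to the union of $Q$ with the open regions. The resulting bond has at least one edge per anchor. So either we obtain a bond with at least $2a$ edges, or $|V(P)\cap V'|<2a$.

To prove the lemma, start with any link, which exists by Menger's theorem. Improve $Q$ against $P$ to obtain $(P_1,Q)$. Then improve $P_1$ against $Q$ to obtain $(P_2,Q)$. Put $R=V'\cap V(P_2\cup Q)$.

By (ii), each component of $H[V'\setminus R]$ lies in a region of $(P_2,Q)$ adjacent to $Q$. By (i), this region is adjacent to $P_2$ or is a region of $(P_1,Q)$. In the latter case it is adjacent to $P_1$, by (ii) for the first improvement. ∎

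### 5.2 The recursion

Put $a_p=(3/2)^p$, $L_0=1$, and $L_{p+1}=150\,a_{p+1}^3L_p$. We construct procedures $\mathsf A_p$ with the following guarantee.

> $\mathsf A_p(G,e)$ either returns a bond $F\ni e$ with $|F-e|\ge a_p$ or fails. It does not fail if $\beta(G,e)\ge L_p$.

The procedure $\mathsf A_0$ returns any bond through $e$. Assume that $\mathsf A_p$ is available, and write $a=a_{p+1}$ and $L=L_p$.

We first treat a graph $G$ built from a simple 3-connected graph $H$ with an edge $e=st$. Every other edge $f$ of $H$ is replaced, by a 2-sum, with a nonseparable graph $G_f\ni f$. For an unchanged edge, $G_f$ consists of two parallel edges. Put $\omega(f)=\beta(G_f,f)$ and $\omega(e)=0$. Then $\beta(G,e)$ is the largest $\omega$-weight of a bond of $H$ through $e$.

**Lemma 13.** *Suppose that $\omega(f)\le L$ for every $f$ and that $\beta(G,e)\ge50a^2L$. Then we can find a bond $F\ni e$ of $G$ with $|F-e|\ge a$, using polynomial time and calls to $\mathsf A_p$ on graphs with $O(m\log m)$ edges in total, where $m=|E(G)|$.*

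*Proof.* A bond of $H$ yields a bond of $G$ that is at least as large. By Corollary 2(2), we are done whenever we encounter a bond of $H$ with at least $2a$ edges. Compute a Mondshein sequence for $st$. We may thus assume that all degrees in $H$ are less than $2a$ and that fewer than $2a$ edges leave each $V_i$. It follows that $|V_i\setminus V_{i-1}|<2a$.

**Rich subgraphs.** Let $B$ be a 2-connected subgraph of $H-e$, and let $\widehat B$ be the corresponding subgraph of $G$. To *try $B$ at* distinct vertices $y,z\in V(B)$, add a new edge $yz$ to $\widehat B$ and call $\mathsf A_p$ with this edge.

A successful trial gives a bond of $\widehat B$ that separates $y$ from $z$ and has at least $a_p$ edges. By Corollary 2(2), we can then separate any other two vertices of $B$ by a bond of $\widehat B$ with at least $a_p/2$ edges.

Call $B$ *rich* if it has a bond of weight at least $2L$. By the same corollary, every trial of a rich subgraph succeeds.

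Fix a bond $F^\star\ni e$ of $H$ with weight at least $50a^2L$. It is used only in the analysis.

*Claim. If at most $h$ edges leave a vertex set $U\subseteq V(H)\setminus\{s,t\}$ and $H[U]$ has no rich block, then $F^\star$ has weight at most $2L(h+1)$ inside $H[U]$.*

Each component of $H[U]-F^\star$ is an entire side of $F^\star$ or is incident with an edge leaving $U$. So there are at most $h+2$ components. The edges of $F^\star$ inside $H[U]$ form a cut of $H[U]$, and hence a disjoint union of bonds. Deleting these bonds one at a time increases the number of components each time, so there are at most $h+1$ of them. Each lies in a block and has weight less than $2L$. This proves the claim.

**The first subgraph.** To test an index $j$, try every 2-connected block of $H-V_j$ at two arbitrary vertices. Call $j$ *successful* if some trial succeeds.

Suppose $j$ is unsuccessful. Every edge outside $H[V_{j-1}]$ lies in $H-V_j$, leaves $V_j$, or is incident with $V_j\setminus V_{j-1}$. By the claim, the weight of $F^\star$ outside $H[V_{j-1}]$ is at most
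$$2L(2a+1)+2aL+4a^2L\le12a^2L.\tag{4}$$

Hence $0$ is successful, while $q$ is not. Binary search finds a successful index $i$ such that $i+1$ is unsuccessful. Let $B$ be a block of $H-V_i$ whose trial succeeded.

**The second subgraph.** Apply Lemma 12 to $V'=V_i$ and $B$, and put $U=V_i\setminus R$. At most $8a^2$ edges are incident with $R$, and at most $8a^2+2a$ edges leave $U$. If $H[U]$ had no rich block, the weight of $F^\star$ inside $H[V_i]$ would be at most
$$8a^2L+2L(8a^2+2a+1)\le30a^2L.$$
Together with (4) for $j=i+1$, this contradicts the choice of $F^\star$. So $H[U]$ has a rich block.

Let $B'$ be any 2-connected block of $H[U]$. Lemma 12 gives a link $(P,Q)$ and a region $K\supseteq B'$ adjacent to both paths. In the graph induced by the vertices of $K$, $P$, and $Q$, contract each of the two paths to a vertex. We show that no single vertex $v$ meets all paths from $B'$ to the two contracted vertices.

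Such a $v$ cannot be a contracted vertex, because $K$ is connected and adjacent to both. If $v\in K$, then $H[V_i]-v$ contains a path from $B'-v$ to $s$. This path avoids $B$, so it stays in $K$ until it meets $P\cup Q$.

By Menger's theorem, we can extend $P$ and $Q$ to disjoint connected sets $S\ni s$ and $T\ni t$, each meeting $B$ in exactly one vertex and $B'$ in exactly one vertex. We try each block $B'$ at its two vertices in $S\cup T$. At least one trial succeeds.

**Combining the bonds.** We now have a bond of $\widehat{B'}$ with at least $a_p$ edges and a bond of $\widehat B$ with at least $a_p/2$ edges. Each separates its vertex in $S$ from its vertex in $T$. Expand $S$ and $T$ to connected sets of $G$, and attach the corresponding sides of the two bonds. By (G), some bond of $G$ contains $e$ and at least $a_p+a_p/2=a$ other edges.

The calls form $O(\log m)$ batches, each on edge-disjoint subgraphs. ∎

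**Lemma 14.** *On a graph with $m$ edges, $\mathsf A_{p+1}$ can be implemented using polynomial time and calls to $\mathsf A_p$ on graphs with at most $m$ edges each and $O(m\log m)$ edges in total.*

*Proof.* We may assume $m\ge3$. Root the tree of triconnected components at the skeleton containing $e$. For a node $x$, let $H_x$ be its skeleton and let $e_x$ be the edge shared with its parent, with $e_x=e$ at the root. Let $G_x\ni e_x$ be the graph assembled from the subtree of $x$.

A bond of $G_x$ through $e_x$ consists of a bond of $H_x$ through $e_x$ in which each child edge $e_y$ is replaced with the other edges of a bond of $G_y$ through $e_y$. Any two edges of a skeleton lie in a common bond. Hence a bond through $e_x$ extends to every ancestor of $x$ without losing its other edges.

**Step 1.** Suppose a path from the root contains at least $a$ skeletons that are not cycles. Every bond of such a skeleton has at least three edges. A bond following this path therefore has at least $a$ edges besides $e$, and we return it. Otherwise every path from the root has fewer than $2a+1\le3a$ nodes.

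**Step 2.** We label every node *heavy* or *light*. For a heavy node $x$, we hold a bond of $G_x$ through $e_x$ with at least $a_p$ other edges. A light node satisfies $\beta(G_x,e_x)<L$.

In each round, choose a centroid $x$ of every component of the forest of unlabeled nodes and call $\mathsf A_p(G_x,e_x)$. On success, label $x$ and its ancestors heavy. On failure, label $x$ and its descendants light. Distinct unlabeled components lie in disjoint subtrees, so the calls in one round have $O(m)$ edges in total. The component sizes halve in each round, so there are $O(\log m)$ rounds.

**Step 3.** For every node $x$ with two heavy children $y,y'$, test whether $H_x$ has a bond through $e_x,e_y,e_{y'}$. If so, we obtain a bond through $e$ with at least $2a_p\ge a$ other edges.

**Step 4.** For each heavy node $x$, form $G'_x$ from $H_x$ by substituting the graphs of its light children only. If $H_x$ is a bundle of at least $a+1$ edges, we are done. If $H_x$ is 3-connected, run the algorithm of Lemma 13 on $G'_x$, abandoning it if a required trial fails. Any bond it finds extends to $G$. The graphs $G'_x$ have $O(m)$ edges in total. If no step produces a bond, we report failure.

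Suppose that $\beta(G,e)\ge150a^3L$ and that Steps 1 and 3 return nothing. The root is heavy, and an optimal bond through $e$ uses at most one heavy child at each node. The heavy nodes it uses therefore form a path with fewer than $3a$ nodes. Some node $x$ on this path satisfies $\beta(G'_x,e_x)\ge50a^2L$.

For a cycle, this quantity is at most $L$. For a bundle of fewer than $a+1$ edges, it is less than $aL$. Hence $H_x$ is a large bundle or is 3-connected, and Step 4 succeeds. ∎

**Theorem 15.** *There is a deterministic polynomial-time algorithm that, given a graph whose largest bond has $\mathrm{OPT}$ edges, finds a bond with $2^{\Omega(\sqrt{\log\mathrm{OPT}})}$ edges.*

*Proof.* The case $\mathrm{OPT}=1$ is trivial. Otherwise, choose an edge $e$ in each nonseparable block and run $\mathsf A_p$ for every $p$ with $L_p\le m$. Return the largest bond found.

By Corollary 2(2), the block containing a largest bond satisfies $\beta\ge\mathrm{OPT}/2$. Since $\log L_p=\Theta(p^2)$, a run with $p=\Omega(\sqrt{\log\mathrm{OPT}})$ succeeds and returns at least $(3/2)^p$ edges.

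By Lemma 14, the graphs at recursion depth $j$ have $m\,(O(\log m))^j$ edges in total. The depth is $O(\sqrt{\log m})$, so all calls together involve $m^{1+o(1)}$ edges. The running time is therefore polynomial. ∎

## 6 Conclusion and Remark

We showed that long circuits and cocircuits can be found in FPT time in every matroid, and that the optimal dependence on the solution size lies between $2^{\Omega(k^2)}$ and $2^{O(k^2\log k)}$. For graphs, we gave a polynomial-time algorithm that finds a minimal cut of superpolylogarithmic size.

Two gaps remain. First, we do not know whether the logarithmic factor in Theorem 10 is necessary. Our lower bound also concerns the oracle model, so it does not exclude faster algorithms for matroids given by matrices. Second, Theorem 15 does not settle the approximability of Maximum Minimal Cut. We leave open whether a bond of size $\mathrm{OPT}^{\Omega(1)}$ can be found in polynomial time.
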